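\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{$L^p$ Estimates for the Uniform Norm of Entropy Solutions\\ of the Stochastic Isentropic Euler Equations\\ and the Critical Spatial Regularity of the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
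\maketitle

\begin{abstract}
We study the isentropic Euler equations on the circle with a multiplicative white-in-time force, which destroys the invariant regions. By a De Giorgi iteration around random barriers, we prove for all $\gamma>1$ that every entropy solution with bounded initial data is nevertheless bounded, and that its time-space uniform norm has moments of all orders. The noise coefficient may grow linearly. It needs regularity only at the vacuum, where it is H\"older continuous with exponent above $1/4$ in space and above $1/2$ in velocity. The exponent $1/4$ is critical: for each smaller exponent there is an additive noise under which every solution starting with a vacuum interval is unbounded at once.
\end{abstract}

\section{Introduction}

We work on a stochastic basis $(\Omega,\sF,\{\sF_t\}_{t\ge0},\bP)$ that satisfies the usual conditions and carries a sequence $W=(W^j)_{j\ge1}$ of independent Wiener processes. With $\bT=\bR/\mathbb Z$ and $T\in(0,\infty)$, the system under study is
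\begin{equation}\label{euler}
\left\{\begin{aligned}
&d\rho+\partial_x(\rho u)\,dt=0,\qquad (t,x)\in Q:=(0,T)\times\bT;\\
&d(\rho u)+\partial_x\big(\rho u^2+P(\rho)\big)\,dt=\rho\, b(t,x,\rho,u)\,dt+\rho\, f(t,x,\rho,u)\cdot dW_t;\\
&(\rho,u)(0,\cdot)=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $\rho\ge0$ is the density of a gas, $u$ is its velocity, $f$ takes values in $\ell^2$, and
$$P(\rho)=\frac{\theta^2}{\gamma}\rho^\gamma,\qquad \theta=\frac{\gamma-1}{2},\qquad\gamma>1.$$
We put $u=0$ on the vacuum set $\{\rho=0\}$.

Without forcing, the regions $\{|u|+\rho^\theta\le R\}$ are invariant \cite{CCS}. This maximum principle underlies the construction of bounded entropy solutions by DiPerna \cite{DiP}, Ding, Chen and Luo \cite{DCL}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}. A stochastic force drives the solution out of these regions. Berthelin and Vovelle \cite{BV}, who constructed martingale entropy solutions of \eqref{euler}, list the lack of uniform $L^\infty$ bounds as one of their two main difficulties and use moment estimates instead. For the same reason, Chen, Huang and Wang \cite{CHW} work with finite-energy solutions on the line. Noise coefficients with compact support in the state variables are used for the approximations in \cite{BV,CHW,KTT}. The closest result to ours is that of Dai, Kuan, Tawri, \v{C}ani\'c and Trivisa \cite{DKT}. They construct $L^\infty$ martingale solutions of the damped system on an interval, and such a compact support assumption is essential for their bound. To our knowledge, it has been open whether entropy solutions are bounded for a general multiplicative noise that acts on all states. We give the following answer.

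\begin{thm}\label{thm-intro}
Let $\gamma>1$, let the initial data be bounded, and let $b$ and $f$ grow at most linearly in $|u|+\rho^\theta$. Suppose that $f$ is H\"older continuous at $\rho=0$, with exponent greater than $1/4$ in $x$ and greater than $1/2$ in $u$, in the sense of $(\cA2)$ below. Then every entropy solution of \eqref{euler} satisfies
$$\bE\,\big\||u|+\rho^\theta\big\|_{L^\infty(Q)}^p<\infty\qquad\text{for all }p\in(0,\infty).$$
If $1/4$ is replaced by any smaller number, even almost sure boundedness fails.
\end{thm}

The theorem applies to all entropy solutions, whose uniqueness is not assumed. It needs no smallness, no lower bound on the density and no continuity of $f$ away from the vacuum.

For SPDEs with a diffusion term, uniform bounds have been obtained by Moser iteration \cite{DMS,DGess} and by De Giorgi iteration \cite{HWW,DG,Qiu}. We take from Hsu, Wang and Wang \cite{HWW} and Qiu \cite{Qiu} the scheme of bounding the tail of the uniform norm by the sum of the probabilities that single steps of the iteration fail. De Giorgi's method was applied to deterministic conservation laws by Silvestre \cite{Sil} and, for bounded solutions of gas dynamics with $\gamma=3$, by Golding \cite{Gol}. System \eqref{euler} has no diffusion, and our gain of integrability comes from an interaction functional of the kind used by Golse and Perthame \cite{GP}, applied to the entropies of \cite{LPT}.

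The main difficulty is that this gain disappears at the vacuum, while the noise keeps accelerating arbitrarily light parcels of gas. We therefore replace De Giorgi's constant levels by random barriers that follow the motion of such parcels. The barriers are built scale by scale, and the contributions of the scales are summable when the two exponents exceed $1/4$ and $1/2$. The second number is that of Yamada and Watanabe \cite{YW}. The first can be guessed as follows. A noise of regularity $C^H$ gives parcels at distance $\ell$ a relative velocity $\delta$ before they collide, where $\delta^2\approx\ell^{2H}\ell/\delta$. The collisions produce an acceleration $\delta^2/\ell\approx\ell^{(4H-1)/3}$, which diverges at small scales if $H<1/4$.

Section 2 contains the assumptions and the precise statements. Section 3 provides the entropy estimates and the barriers. The iteration is carried out in Section 4, and the unbounded solutions are treated in Section 5.

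\section{Preliminaries and main results}

We write $|\cdot|$ also for the norm of $\ell^2$ and the distance on $\bT$, $[\,\cdot\,]_s$ for the H\"older seminorm in $x$ of exponent $s$, and $r_+=\max\{r,0\}$. By $\zeta_\delta$ we denote a smooth, even, nonnegative mollifier at scale $\delta$. All processes and random fields are progressively measurable. This includes $b$ and $f$, which may depend on $\omega$ and are jointly measurable in all their variables.

Set $c=\rho^\theta$ and $\Lambda=|u|+c$. Let $\mu$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^\lambda$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}>-\frac12$. For $s\in(-1,1)$ and a function $g$ of $s$, put
$$v=u+cs,\qquad a=u+\theta cs,\qquad \av{g}=\rho\int_{-1}^1g\,d\mu .$$
The weak entropy pairs of \eqref{euler} are $(\av{S(v)},\av{aS(v)})$ with $S$ convex; see \cite{LPT}.

Let $X,A\in L^1(0,T)$ and $B\in L^2(0,T;\ell^2)$ almost surely, and let $X_0$ be a given initial value. We write
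$$dX\le A\,dt+B\cdot dW$$
if for each nonnegative $\psi\in C_c^1([0,T))$, almost surely,
$$X_0\psi(0)+\int_0^T(X\psi'+A\psi)\,dt+\int_0^T\psi B\cdot dW\ge0 .$$
Equivalently, $X_0+\int_0^tA\,ds+\int_0^tB\cdot dW-X(t)$ agrees for a.e.\ $t$ with a nonnegative, nondecreasing, right-continuous adapted process. We always use the corresponding right-continuous version of $X$. Three properties will be needed.
\begin{itemize}
\item[(P1)] The relation is preserved under convergence in probability in the above spaces. By the stochastic Fubini theorem, it may be integrated in a parameter against a nonnegative weight.
\item[(P2)] If $X_i\ge0$ and $dX_i\le A_i\,dt+B_i\cdot dW$ for $i=1,2$, then
$$d(X_1X_2)\le(X_1A_2+X_2A_1+B_1\cdot B_2)\,dt+(X_1B_2+X_2B_1)\cdot dW.$$
This is It\^o's product rule, as $X_1$, $X_2$ and hence $X_1X_2$ only jump downwards.
\item[(P3)] Let $X\ge0$, $X_0=0$ and $dX\le A\,dt+B\cdot dW$. Let $\tau\le T$ be a stopping time, and suppose that $A\le A^+-A^-$ on $[0,\tau)$ for some $A^\pm\ge0$. Then for $y>0$,
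$$\bE\int_0^\tau A^-dt\le\bE\int_0^\tau A^+dt,\qquad y\,\bP\Big(\sup_{t<\tau}X>y\Big)\le\bE\int_0^\tau A^+dt.$$
Indeed, the continuous process $\int_0^tA^+ds+\int_0^tB\cdot dW$ dominates $X+\int_0^tA^-ds\ge0$ on $[0,\tau)$, and one concludes by localization and Fatou's lemma.
\end{itemize}

\begin{defn}\label{defn}
A pair of random fields $(\rho,u)$ with $\rho\ge0$ is an \emph{entropy solution} of \eqref{euler} if $\esssup_t\int_\bT\rho(1+\Lambda)^2dx<\infty$ almost surely and
\begin{equation}\label{entropy}
d\!\int_\bT\av{S}\varphi\,dx\le\int_\bT\Big(\av{aS}\varphi'+\big\langle S'b+\tfrac12S''|f|^2\big\rangle\varphi\Big)dx\,dt+\int_\bT\av{S'}f\varphi\,dx\cdot dW
\end{equation}
for all nonnegative $\varphi\in C^\infty(\bT)$ and all convex $S=S(v)$ with $S''\in C_c(\bR)$. The initial value in \eqref{entropy} is the one given by $(\rho_0,u_0)$.
\end{defn}

The choices $S=\pm1$ and $S=\pm v$ give \eqref{euler} in the sense of distributions. Put $f_0(t,x,u)=f(t,x,0,u)$. Our assumptions are the following.

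\medskip\noindent
$(\cA1)$ \textit{The data $\rho_0\ge0$ and $u_0$ are deterministic and bounded, $M:=\int_\bT\rho_0\,dx>0$, and $|b|+|f|\le L(1+|u|+\rho^\theta)$ for a constant $L$.}

\medskip\noindent
$(\cA2)$ \textit{There are $\alpha\in(\frac12,1]$ and $\alpha_0\in(0,1]$ such that, for all values of the arguments,}
\begin{align}
|f_0(t,x,u)-f_0(t,y,u)|&\le L(1+|u|)\,|x-y|^{\alpha/2},\label{A2x}\\
|f_0(t,x,u)-f_0(t,x,u')|&\le L(1+|u|+|u'|)^{1-\alpha}|u-u'|^\alpha,\label{A2u}\\
|f(t,x,\rho,u)-f_0(t,x,u)|&\le L(1+|u|)\,\rho^{\theta\alpha_0}\qquad\text{if }\rho\le1.\label{A2r}
\end{align}

For example, $f=g_1(x)+g_2(x)u+g_3(x,\rho,u)\rho^\theta$ is admissible if $g_1,g_2\in C^H(\bT;\ell^2)$ for some $H>1/4$ and $g_3$ is bounded and measurable. The drift $b$ may include a linear damping. For $H\in(0,1)$, the additive noise
$$f^H(x)=\big(j^{-\frac12-H}\cos2\pi jx,\ j^{-\frac12-H}\sin2\pi jx\big)_{j\ge1}$$
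belongs to $C^H(\bT;\ell^2)$, so it satisfies $(\cA2)$ when $H>1/4$.

\begin{thm}\label{thm-main}
Let $\gamma>1$, let $(\cA1)$ hold, and let $(\rho,u)$ be an entropy solution of \eqref{euler}.

(i) If $(\cA2)$ holds, then for every $p\in(0,\infty)$,
$$\bE\,\big\||u|+\rho^\theta\big\|^p_{L^\infty(Q)}\le C,$$
where $C$ depends only on $p,T,\gamma,L,\alpha,\alpha_0,M$ and $\||u_0|+\rho_0^\theta\|_{L^\infty}$.

(ii) If $b=0$, $f=f^H$ with $H\in(0,\frac14)$, and $\rho_0$ vanishes on an open interval, then almost surely
$$\|u\|_{L^\infty((0,t)\times\bT)}=\infty\qquad\text{for all }t\in(0,T].$$
\end{thm}

\begin{rmk}
Suppose that $(\cA1)$ holds, $b=0$, and $f=f(x,\rho,u)$ is deterministic with continuous components. By the main theorem of \cite{BV}, an entropy solution then exists on some stochastic basis.\footnote{The factor $\frac12$ of the It\^o term is missing from the displayed definition in the arXiv version of \cite{BV}. It is present in the entropy balance of the viscous approximations, whose limit gives the inequality.} Hence (i) yields $L^\infty$ martingale entropy solutions for all such $f$ satisfying $(\cA2)$, and (ii) is not vacuous. Thus Theorem \ref{thm-intro} follows from Theorem \ref{thm-main}.
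\end{rmk}

\section{Entropy estimates and random barriers}

\subsection{Entropy estimates}

In this subsection only $(\cA1)$ is assumed. The first lemma extends to arbitrary entropy solutions the moment bounds proved in \cite{BV} for viscous approximations.

\begin{lem}\label{lem-mom}
For all $k,q\ge2$,
$$\bE\,\esssup_{t}\Big(\int_\bT\rho(1+\Lambda)^k\,dx\Big)^q\le C,$$
with $C$ depending on $k,q,T,\gamma,L$ and the bound of the initial data. Moreover, \eqref{entropy} holds for all convex $S\in C^2(\bR)$ such that $S''$ has polynomial growth.
\end{lem}

\begin{proof}
Let $S''$ be bounded and $\varphi=1$. We approximate $S$ by cutting off $S''$ and keeping $S(0)$ and $S'(0)$. All integrands in \eqref{entropy} are dominated by $C\rho(1+\Lambda)^2$, so \eqref{entropy} holds for this pair $(S,\varphi)$.

Take $S''(v)=\min\{1+|v|,j\}^{k-2}$ with $j\ge1$, $S(0)=1$ and $S'(0)=0$. Then $|S'(v)|\le(1+|v|)S''(v)$, and $S(v)$ is comparable to $(1+|v|)^2S''(v)$ uniformly in $j$. We always have $|v|\le\Lambda$, and $|v|\ge\Lambda/2$ on a set of measure at least $\mu((\frac12,1))$. Hence $\av S$ is comparable to $\rho(1+\Lambda)^2S''(\Lambda)$. By $(\cA1)$, the process $X=\int\av S\,dx$ satisfies $dX\le A\,dt+B\cdot dW$ with $|A|+|B|\le CX$. The continuous process $Y=X_0+\int A\,ds+\int B\cdot dW$ dominates $X$. After localization, the Burkholder--Davis--Gundy and Gronwall inequalities give $\bE\sup_tY^q\le C$ uniformly in $j$. Letting $j\to\infty$ proves the bound.

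In particular, almost surely $\rho(1+\Lambda)^k\in L^\infty(0,T;L^q(\bT))$ for all finite $k$ and $q$, since $\rho\le\Lambda^{1/\theta}$. The last assertion follows by cutting off $S''$ again.
\end{proof}

Next we allow the level of an entropy to be a random field.

\begin{lem}\label{lem-level}
Let $dK=\beta\,dt+\kappa\cdot dW$ for a.e.\ $x\in\bT$, with $K(0,\cdot)$ deterministic. Assume that, almost surely, $K$ and $\kappa$ are bounded and $\beta,\partial_xK\in L^2(Q)$. Let $S(r)=r_+^3$ or $r_+^4$. Then for nonnegative $\varphi\in C^\infty(\bT)$,
\begin{equation}\label{level}
\begin{aligned}
d\!\int\av S\varphi\,dx\le{}&\int\Big(\av{aS}\varphi'+\big\langle (b-\beta-a\partial_xK)S'+\tfrac12|f-\kappa|^2S''\big\rangle\varphi\Big)dx\,dt\\
&+\int\av{S'}(f-\kappa)\varphi\,dx\cdot dW,
\end{aligned}
\end{equation}
where $S,S',S''$ are evaluated at $v-K$.
\end{lem}

\begin{proof}
For $y\in\bT$ and $z\in\bR$, write \eqref{entropy} for $S(\cdot-z)$ and the test function $\zeta_\delta(\cdot-y)$. Using (P2), multiply it by the nonnegative It\^o process $\varphi(y)\zeta_{\delta'}(K(t,y)-z)$, and integrate over $z$ and $y$. With $\tilde S=S*\zeta_{\delta'}$, we have
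$$\int S^{(i)}(v-z)\,\zeta_{\delta'}^{(j)}(K-z)\,dz=(-1)^j\tilde S^{(i+j)}(v-K).$$
The two It\^o corrections and the cross variation therefore add up to $\frac12|f(x)-\kappa(y)|^2\tilde S''$. In the flux term we use
$$\int\zeta_\delta'(x-y)\varphi(y)\tilde S(v-K(y))\,dy=\int\zeta_\delta(x-y)\big(\varphi'\tilde S-\varphi\,\tilde S'\,\partial_yK\big)\,dy.$$
We arrive at \eqref{level} with $\tilde S$ in place of $S$ and $\zeta_\delta(x-y)\,dx\,dy$ in place of $dx$, where $\rho,u,b,f$ are evaluated at $x$ and $K,\beta,\kappa,\varphi$ at $y$. Now let $\delta\to0$ and then $\delta'\to0$. By the integrability in Lemma \ref{lem-mom} and the continuity of translations in $L^2(\bT)$, all terms converge as required in (P1).
\end{proof}

The gain of integrability will come from a stochastic form of the interaction estimate in \cite{GP}.

\begin{lem}\label{lem-inter}
For $i=1,2$, let $\eta_i\ge0$, $q_i$, $A_i$, $B_i$ be random fields such that
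$$d\!\int\eta_i\varphi\,dx\le\int(q_i\varphi'+A_i\varphi)\,dx\,dt+\int B_i\varphi\,dx\cdot dW$$
for all nonnegative $\varphi\in C^\infty(\bT)$, with zero initial value. Put $Y=\sum_i\int(\eta_i+|q_i|+|A_i|+|B_i|)\,dx$. Assume that almost surely $\eta_i,q_i\in L^2(Q)$, $Y\in L^\infty(0,T)$ and $\eta_1q_2-\eta_2q_1\ge0$. Then for every stopping time $\tau\le T$,
$$\bE\int_0^\tau\!\!\int(\eta_1q_2-\eta_2q_1)\,dx\,dt\le\bE\int_0^\tau Y^2\,dt.$$
\end{lem}

\begin{proof}
Let $\chi$ be the periodic function equal to $1-x$ on $(0,1)$. Then $0\le\chi\le1$, and $\chi'$ is the Dirac mass at $0$ minus $1$. Apply (P2) to $(\eta_1*\zeta_\delta)(x)$ and $(\eta_2*\zeta_\delta)(y)$, integrate against $\chi(x-y)$, and let $\delta\to0$. For $X=\iint\chi(x-y)\eta_1(x)\eta_2(y)\,dx\,dy\ge0$, we get $dX\le A\,dt+B\cdot dW$ for some $B$, with
\begin{align*}
A={}&-\int(\eta_1q_2-\eta_2q_1)\,dx+\int\eta_1\int q_2-\int q_1\int\eta_2\\
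&+\iint\chi(x-y)\big(A_1(x)\eta_2(y)+\eta_1(x)A_2(y)+B_1(x)\cdot B_2(y)\big)dx\,dy.
\end{align*}
The terms after the first add up to at most $Y^2$, and (P3) applies.
\end{proof}

\subsection{Construction of the barriers}

Each scale of the barrier solves a damped transport equation.

\begin{lem}\label{lem-tr}
Let $\delta\in(0,1]$ and $g,T'>0$. Let $V$ and $G$ be random fields on $[0,T']\times\bT$ with values in $\bR$ and $\ell^2$. Assume that they are bounded together with each of their $x$-derivatives, and that
$$|\partial_xV|\le\frac1{8\delta},\qquad|\partial_x^2V|\le\frac1{8\delta^3},\qquad|\partial_x^jG|\le g\,\delta^{-2j}\quad(j=0,1,2).$$
Let $D$ solve $dD+(V\partial_xD+D/\delta)\,dt=G\cdot dW$ with $D(0)=0$. Then for $q\ge4$ and $y>0$,
$$\bP\Big(\sup_{t\le T'}\big(\|D\|_{L^\infty}+\delta^2\|\partial_xD\|_{L^\infty}\big)\ge y\Big)\le C_q\,T'\delta^{-3}\big(g\sqrt\delta/y\big)^q.$$
\end{lem}

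\begin{proof}
If $\Phi_t$ is the flow of $V$, then $D(t,\Phi_t(x))=\int_0^te^{-(t-s)/\delta}G(s,\Phi_s(x))\cdot dW_s$. This defines an adapted solution that is continuous in $t$ with values in $C^\infty(\bT)$. The vector $\mathbf D=(D,\delta^2\partial_xD,\delta^4\partial_x^2D)$ satisfies
$$d\mathbf D+\big(V\partial_x\mathbf D+\delta^{-1}(\mathbf D+\mathbf A\mathbf D)\big)dt=\mathbf G\cdot dW,\qquad|\mathbf G|^2\le3g^2.$$
The nonzero entries of the matrix $\mathbf A$ are $\delta\partial_xV$, $2\delta\partial_xV$ and $\delta^3\partial_x^2V$, so $|\mathbf A|\le\frac12$. By It\^o's formula and Young's inequality, the drift of $X=\int|\mathbf D|^q\,dx$ is at most
$$-\Big(\frac q2-\frac18\Big)\frac X\delta+C_q\,g^2\int|\mathbf D|^{q-2}dx\le C_q\,\delta^{-1}(g\sqrt\delta)^q.$$
The Sobolev inequality on intervals of length $\delta^2$ gives $(\|D\|_{L^\infty}+\delta^2\|\partial_xD\|_{L^\infty})^q\le C_q\delta^{-2}X$. It remains to use (P3).
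\end{proof}

From here to the end of Section 4, we assume $(\cA1)$ and $(\cA2)$. Fix $k\ge N:=5+1/\theta$ and a large number $R\ge\||u_0|+\rho_0^\theta\|_{L^\infty}$, and put
$$\eps=R^{-1/8},\qquad\delta_n=2^{-n},\qquad\nu=\tfrac12\big(\alpha-\tfrac12\big)\in(0,\tfrac14].$$
The constants $C$, and the meaning of ``$R$ large'', may depend on the quantities listed in Theorem \ref{thm-main}(i) and on the exponents $k,q,J$. They never depend on $R$ or $n$.

We pass to the variables
$$Rt,\qquad R^{-1/\theta}\rho,\qquad R^{-1}u,\qquad R^{1/2}W,\qquad R^{-2}b,\qquad R^{-3/2}f,$$
and keep the old letters for them. This gives an entropy solution of \eqref{euler} on $(0,RT)$ with mass $M_R=R^{-1/\theta}M$ and with $\Lambda\le1$ initially. The growth bound in $(\cA1)$ and the bounds \eqref{A2x}, \eqref{A2u} now hold with $L\eps^4$ in place of $L$, while \eqref{A2r} becomes
\begin{equation}\label{A2s}
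|f(t,x,\rho,u)-f_0(t,x,u)|\le L\eps^4(1+|u|)(Rc)^{\alpha_0}\qquad\text{if }Rc\le1.
\end{equation}

Let $\sigma_0$ be the largest $t\le RT$ such that the integral $\int\rho(1+\Lambda)^kdx$, computed in the \emph{original} variables, is at most $\eps^{-1}$ a.e.\ on $(0,t/R)$. It is a stopping time, and Lemma \ref{lem-mom} gives $\bP(\sigma_0<RT)\le C\eps^q$ for every $q$. Let $\bar u=M_R^{-1}\int\rho u\,dx$ be the mean velocity. In the new variables, for $R$ large and a.e.\ $t<\sigma_0$,
\begin{equation}\label{stop}
\int\rho\Lambda^k\,dx\le R^{1-k},\qquad\|\rho/M_R\|_{L^2(\bT)}\le C\eps^{-1},\qquad|\bar u|\le\tfrac14.
\end{equation}

Let $h(t,\cdot)$ be the primitive of $\rho/M_R-1$ with zero mean. Then $|h|\le1$, and $[h]_{1/2}\le C\eps^{-1}$ for a.e.\ $t<\sigma_0$. By the continuity equation, $\partial_th=\bar u-\rho u/M_R$. Our first barrier is $K_0=3-\eps^2h$. It satisfies
\begin{equation}\label{K0}
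\partial_tK_0+a\,\partial_xK_0=\eps^2\Big(a-\bar u-\frac\rho{M_R}(a-u)\Big).
\end{equation}
So $K_0$ is bounded and yet increases along the path of any fast, light parcel.

Put $\kappa_0=0$. For $n\ge1$ we define inductively, with convolutions in $x$,
$$V_n=\zeta_{\delta_n^2}*K_{n-1},\qquad\kappa_n=\zeta_{\delta_n^2}*f_0(t,\cdot,K_{n-1}),\qquad K_n=K_{n-1}+D_n,$$
where $D_n(0)=0$ and
\begin{gather*}
dD_n+\big(1_{\{t<\sigma_{n-1}\}}V_n\partial_xD_n+D_n/\delta_n\big)dt=1_{\{t<\sigma_{n-1}\}}(\kappa_n-\kappa_{n-1})\cdot dW,\\
\sigma_n=\sigma_{n-1}\wedge\inf\big\{t:\|D_n\|_{L^\infty}+\delta_n^2\|\partial_xD_n\|_{L^\infty}\ge\eps^3\delta_n^{1+\nu}\big\}.
\end{gather*}
Transporting each correction by a mollification of the preceding field is a device familiar from convex integration; see \cite{Ise}. Let $\sigma=\inf_n\sigma_n$, and let $\beta_n$ be the drift of $K_n$.

\begin{prop}\label{prop-bar}
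For $R$ large, each $K_n$ satisfies the hypotheses of Lemma \ref{lem-level}, and $\bP(\sigma<RT)\le CR^{-J}$ for every $J>0$. For $t<\sigma$ we have $dK_n=\beta_n\,dt+\kappa_n\cdot dW$ and, almost everywhere,
\begin{gather}
|K_n-3|\le\tfrac12,\qquad|K_n-K_m|\le\tfrac14(\delta_m-\delta_n)\quad(m\le n),\label{B1}\\
|\kappa_n-f_0(t,x,K_n)|\le C\eps^4\delta_n^{1/2},\label{B2}\\
\Big|\beta_n+a\partial_xK_n-\eps^2\Big(a-\bar u-\frac\rho{M_R}(a-u)\Big)\Big|\le C\eps^3\big(1+\delta_n^{\nu-1}|a-K_n|\big).\label{B3}
\end{gather}
\end{prop}

\begin{proof}
For $t<\sigma_j$ we have
\begin{equation}\label{Dj}
|D_j|\le\eps^3\delta_j^{1+\nu},\qquad|\partial_xD_j|\le\eps^3\delta_j^{\nu-1},\qquad\text{and hence}\quad[D_j]_{1/2}\le2\eps^3\delta_j^\nu.
\end{equation}
Summing over $j$ shows that \eqref{B1} and $[K_n]_{1/2}\le C\eps$ hold for $t<\sigma_n$.

Let $t<\sigma_{n-1}$ and $F_n=f_0(t,\cdot,K_{n-1})$. The rescaled assumptions give $\|F_n\|_{L^\infty}+[F_n]_{\alpha/2}\le C\eps^4$. The usual mollifier estimates then yield, for each $j\ge1$,
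\begin{equation}\label{moll}
\begin{aligned}
|V_n-K_{n-1}|&\le C\eps\delta_n,&|\partial_x^jV_n|&\le C_j\eps\delta_n^{1-2j},\\
|\kappa_n-F_n|&\le C\eps^4\delta_n^\alpha,\qquad&|\partial_x^j\kappa_n|&\le C_j\eps^4\delta_n^{\alpha-2j}.
\end{aligned}
\end{equation}
Also, $|F_n-F_{n-1}|\le C\eps^4\delta_n^\alpha$ for $n\ge2$, by \eqref{A2u} and \eqref{Dj}. So, for $R$ large, Lemma \ref{lem-tr} applies to $D_n$ with $\delta=\delta_n$ and $g=C\eps^4\delta_n^\alpha$. Together with Lemma \ref{lem-mom}, this gives the regularity required in Lemma \ref{lem-level}. It also gives
$$\bP(\sigma_n<\sigma_{n-1})\le CR\,\delta_n^{-3}\big(\eps\delta_n^{\alpha-\frac12-\nu}\big)^q=CR\,\eps^q\delta_n^{q\nu-3}.$$
Choosing $q$ large and summing over $n$, we obtain the bound for $\bP(\sigma<RT)$.

Estimate \eqref{B2} follows from \eqref{moll}, \eqref{Dj} and \eqref{A2u} if $n\ge1$, and from the growth bound if $n=0$. By \eqref{K0}, the expression inside the absolute value in \eqref{B3} equals
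$$\sum_{j=1}^n\big((a-V_j)\partial_xD_j-D_j/\delta_j\big).$$
Since $|a-V_j|\le|a-K_n|+C\delta_j$, estimate \eqref{B3} follows from \eqref{Dj}.
\end{proof}

\section{$L^p$ estimates for the uniform norm}

We stay in the rescaled variables. Pointwise estimates are understood for a.e.\ $(t,x)$ with $t<\sigma$. The levels of the iteration are $K_n-\delta_n$. For $0\le m\le n$, set
$$r_n=v-K_n+\delta_n,\qquad r_{m,n}=v-K_m-\delta_m+2\delta_n,\qquad E_n=\{\rho>0,\ u+c>K_n-\delta_n\},$$
and
$$X_n=\sum_{m=0}^n\delta_m\int\av{(r_{m,n})_+^3}\,dx,\qquad\Gamma_n=\int\av{(\delta_n+r_n)(r_n)_+^2}\,dx.$$
Note that $r_{n,n}=r_n$. The terms with $m<n$ are included because \eqref{B3} controls $K_n$ well only at speeds close to $K_n$. Faster gas is controlled by the smoother barriers. We also put
$$R_n=2^nR,\qquad c_n=R^{-1}\delta_n^{1/\alpha_0}.$$

By \eqref{B1},
\begin{equation}\label{order}
r_n-\tfrac54(\delta_m-\delta_n)\le r_{m,n}\le r_n-\tfrac34(\delta_m-\delta_n),\qquad r_{n-1}\ge r_n+\tfrac12\delta_n,\qquad\tfrac32\le v-r_n\le\tfrac72.
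\end{equation}
Thus $(r_{m,n})_+\le\Lambda1_{E_n}$, the sets $E_n$ decrease, and $\Lambda>1$ on $E_0$. Since $\Lambda\le1$ initially, all entropies in this section have zero initial value. By \eqref{B2}, \eqref{B3} and $\rho/M_R\le(R\Lambda)^{1/\theta}/M$, we have on $E_0$, for $m\le n$,
\begin{equation}\label{crude}
|b|+|\beta_m+a\partial_xK_m|+|f-\kappa_m|+|f-\kappa_m|^2\le CR_n^N\Lambda^{N-3}.
\end{equation}
Finally, \eqref{stop} gives
\begin{equation}\label{tail}
\int\rho\Lambda^N1_{\{\Lambda>2^n\}}\,dx\le R_n^{N-k},\qquad n\ge0.
\end{equation}

We begin with the iteration inequality. In it, the gas close to the vacuum contributes only a small multiple of the dissipation at the previous level.

\begin{lem}\label{lem-iter}
For $R$ large and $n\ge1$, we have $dX_n\le A_n\,dt+B_n\cdot dW$, where for $t<\sigma$
$$A_n\le-\frac{\eps^2}{10}\Gamma_n+C\eps^3\Gamma_{n-1}+C\,\Xi_n,\qquad\Xi_n:=R_n^N\int\rho\Lambda^N1_{E_n\cap\{c>c_n\}}\,dx.$$
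\end{lem}

\begin{proof}
Lemma \ref{lem-level} with $\varphi=1$ gives $A_n=\int\av{\mathcal I}\,dx$ for $t<\sigma$, where
$$\mathcal I=3\sum_{m=0}^n\delta_m\Big((r_{m,n})_+^2\,(b-\beta_m-a\partial_xK_m)+(r_{m,n})_+\,|f-\kappa_m|^2\Big).$$
Write $r=r_n$. By \eqref{order}, $\mathcal I=0$ if $r\le0$. By \eqref{crude},
$$\mathcal I+\eps^2(\delta_n+r)r_+^2\le CR_n^N\Lambda^N1_{E_n},$$
which we use where $c>c_n$. Furthermore, $(\delta_n+r)^3\le8(\delta_{n-1}+r_{n-1})r_{n-1}^2$ when $r>0$. It is therefore enough to prove that
\begin{equation}\label{light}
\mathcal I\le-\frac{\eps^2}{10}(\delta_n+r)r^2+C\eps^3(\delta_n+r)^3\qquad\text{if }c\le c_n\text{ and }r>0.
\end{equation}

Let $w=\min\{\delta_n+r,1\}$, so that $\delta_n+r\le(1+r)w\le2(\delta_n+r)$. Call $m$ \emph{active} if $r_{m,n}>0$. For active $m$, \eqref{order} gives $r_{m,n}\le r$ and $\delta_m\le2w$. On the other hand, the smallest $m\ge0$ with $\delta_m-\delta_n\le r/2$ satisfies $r_{m,n}\ge3r/8$ and $\delta_m\ge w/4$. Hence
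\begin{equation}\label{sums}
\sum_{m\text{ active}}\delta_m\le4w,\qquad\sum_{m=0}^n\delta_m(r_{m,n})_+^2\ge\frac{wr^2}{30}.
\end{equation}

Since $c\le c_n$, we have $\rho/M_R\le1/M$ and $|a-v|+|u-v|\le C\delta_n/R$. Together with \eqref{stop} and \eqref{order}, this shows that for $R$ large and active $m$,
$$a-\bar u-\frac\rho{M_R}(a-u)\ge1+r,\qquad\Lambda\le C(1+r),\qquad|a-K_m|+|u-K_m|\le C(\delta_n+r).$$
By \eqref{B3} and the growth bound for $b$,
$$b-\beta_m-a\partial_xK_m\le-\eps^2(1+r)+C\eps^3\big(1+r+\delta_m^{\nu-1}(\delta_n+r)\big).$$
Using \eqref{sums} and $\sum_m\delta_m^\nu\le C$, we bound the first part of $\mathcal I$ by
$$-\frac{\eps^2}{10}(\delta_n+r)r^2+C\eps^3(\delta_n+r)r^2.$$

For the second part, we apply \eqref{A2s}, \eqref{A2u} and \eqref{B2}, noting that \eqref{A2u} remains true with $\frac12$ in place of $\alpha$. For active $m$,
\begin{align*}
|f-\kappa_m|&\le|f-f_0(u)|+|f_0(u)-f_0(K_m)|+|f_0(K_m)-\kappa_m|\\
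&\le C\eps^4\Big((1+r)\delta_n+\sqrt{(1+r)(\delta_n+r)}+\sqrt{\delta_m}\Big)\le C\eps^4\sqrt{(1+r)(\delta_n+r)}.
\end{align*}
By \eqref{sums}, the second part of $\mathcal I$ is at most $C\eps^8wr(1+r)(\delta_n+r)\le C\eps^8(\delta_n+r)^3$. This proves \eqref{light}.
\end{proof}

The remaining term $\Xi_n$ is quadratically small.

\begin{lem}\label{lem-gain}
There is $N_1>0$, depending only on $\gamma$ and $\alpha_0$, with the following property. Let $n\ge2$ and $y>0$, and let $\tau\le\sigma$ be a stopping time such that $X_{n-2}\le y$ on $[0,\tau)$. Then
$$\bE\int_0^\tau\Xi_n\,dt\le CR_n^{N_1}\big(y^2+R_n^{-k}\big).$$
\end{lem}

\begin{proof}
In this proof, $A\lesssim B$ means $A\le CR_n^{N'}B$ with $N'$ depending only on $\gamma$ and $\alpha_0$. Let $I_n=(1-4^{-n-1},1)$. From the density of $\mu$,
$$1\lesssim\mu(I_n),\qquad1\lesssim\iint_{I_n\times I_n}(s-s')^2\,d\mu(s)\,d\mu(s').$$
If $\Lambda\le2^n$ and $s\in I_n$, then $c(1-s)\le\delta_n/4$. So \eqref{order} gives, for $j=n-1$ and $j=n$,
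\begin{equation}\label{gap}
r_{j-1}(s)\ge\delta_n/4\qquad\text{for }s\in I_n,\text{ on }E_j\cap\{\Lambda\le2^n\}.
\end{equation}

We apply Lemma \ref{lem-inter} to the two pairs
$$\eta_i=\av{(r_{n-1})_+^{i+2}},\qquad q_i=\av{a\,(r_{n-1})_+^{i+2}},\qquad i=1,2,$$
with the source terms given by Lemma \ref{lem-level}. The required integrability follows from Lemma \ref{lem-mom}. Since $a-\theta r_{n-1}$ does not depend on $s$,
\begin{align*}
\eta_1q_2-\eta_2q_1&=\theta\Big(\av{(r_{n-1})_+^3}\av{(r_{n-1})_+^5}-\av{(r_{n-1})_+^4}^2\Big)\\
&=\frac\theta2\rho^2c^2\iint r_{n-1}(s)_+^3\,r_{n-1}(s')_+^3\,(s-s')^2\,d\mu(s)\,d\mu(s')\ge0.
\end{align*}
By \eqref{gap} with $j=n$ and the bound $c_n\ge R_n^{-1/\alpha_0}$, we have $\rho\Lambda^N\lesssim1\lesssim\eta_1q_2-\eta_2q_1$ on $E_n\cap\{c>c_n,\ \Lambda\le2^n\}$. With \eqref{tail}, this gives
$$\Xi_n\lesssim\int(\eta_1q_2-\eta_2q_1)\,dx+R_n^{-k}.$$
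By \eqref{gap} with $j=n-1$, we have $\rho\Lambda^N\lesssim\delta_{n-2}\av{(r_{n-2})_+^3}$ on $E_{n-1}\cap\{\Lambda\le2^n\}$. Hence, by \eqref{crude} and \eqref{tail}, the process $Y$ of Lemma \ref{lem-inter} satisfies
$$Y\lesssim\int\rho\Lambda^N1_{E_{n-1}}\,dx\lesssim X_{n-2}+R_n^{-k}.$$
Since $\tau\le RT\lesssim1$, Lemma \ref{lem-inter} gives the assertion.
\end{proof}

The two lemmas yield a bound on the tail probability.

\begin{prop}\label{prop-tail}
For every $J>0$ and all large $R$, we have in the original variables
$$\bP\Big(\esssup_Q\,(u+\rho^\theta)>5R\Big)\le CR^{-J}.$$
\end{prop}

\begin{proof}
We may assume $J\ge N+N_1+2$. Take $k=4J$ and work in the rescaled variables. Put
$$y_n=R_n^{-2J},\qquad\tau_{-1}=\sigma,\qquad\tau_n=\tau_{n-1}\wedge\inf\{t:X_n(t)>y_n\},\qquad U_n=\eps^2\,\bE\int_0^{\tau_n}\Gamma_n\,dt.$$
Since $\Lambda>1$ on $E_0$, estimate \eqref{tail} gives $X_0+X_1+\Gamma_1\le CR^{N-4J}$ for $t<\sigma$. For $R$ large it follows that $\tau_0=\tau_1=\sigma$ and $U_1\le R_1^{-3J}$.

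Let $n\ge2$ and suppose that $U_{n-1}\le R_{n-1}^{-3J}$. Lemma \ref{lem-gain} with $\tau=\tau_{n-1}$ and $y=y_{n-2}$ gives
$$\bE\int_0^{\tau_{n-1}}\big(C\eps^3\Gamma_{n-1}+C\,\Xi_n\big)dt\le C\eps U_{n-1}+CR_n^{N_1-4J}\le C(\eps+R^{-1})R_n^{-3J}\le\frac1{10}R_n^{-3J}.$$
The last step holds for $R$ large, independently of $n$. By Lemma \ref{lem-iter} and (P3),
$$U_n\le R_n^{-3J},\qquad\bP(\tau_n<\tau_{n-1})\le R_n^{-3J}/y_n=R_n^{-J}.$$
By induction these bounds hold for all $n\ge2$.

Summing over $n$ and using Proposition \ref{prop-bar}, we find that $\tau_n=RT$ for all $n$, outside an event of probability at most $CR^{-J}$. In that case, since $r_{0,n}\ge v-5$,
$$\int\av{(v-5)_+^3}\,dx\le X_n\le y_n\longrightarrow0\qquad\text{for a.e.\ }t<RT.$$
As $\mu$ charges every neighbourhood of $s=1$, we conclude that $u+c\le5$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
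The reflection $(x,u)\mapsto(-x,-u)$, with the corresponding change of $b$ and $f$, preserves Definition \ref{defn} and the assumptions. So Proposition \ref{prop-tail} also holds for $-u+\rho^\theta$. Taking $J=p+1$, we get $\bP(\|\Lambda\|_{L^\infty(Q)}>5R)\le CR^{-p-1}$ in the original variables, for all $R$ larger than some constant $R_*$. Therefore
$$\bE\|\Lambda\|^p_{L^\infty(Q)}\le(5R_*)^p+C\int_{R_*}^\infty R^{-2}\,dR\le C.\qedhere$$
\end{proof}

\section{Unbounded solutions for rougher noise}

We show that a bounded velocity would prevent the gas at the edge of the vacuum from concentrating, however small a portion of it we select. Below, $C$ may depend on $H,T,R$ and $d$, but not on $n$ or $\ell$.

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
Cut the circle in the middle of the vacuum interval. This identifies $\bT$ with an interval of length one, and $\rho_0=0$ within some distance $2d>0$ of its endpoints. Fix an integer $R\ge1$ and put
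$$\tau=T\wedge\frac dR\wedge\inf\big\{t>0:\|u\|_{L^\infty((0,t)\times\bT)}>R\big\}.$$
It suffices to prove that $\bE\tau=0$ for every $R$. All identities below are for $t<\tau$. By the continuity equation, the support of $\rho$ spreads with speed at most $R$. So $\rho=0$ within distance $d$ of the endpoints, and we extend it by zero to $\bR$.

\emph{Step 1. The gas near the edge.} Let $Y(t,x)=\int_x^\infty\rho(t,y)\,dy$. For $n\ge1$ put
$$\Phi=ne^{-nY},\qquad\varrho=\Phi\rho,\qquad\Pi=\Phi P(\rho),\qquad F=n\rho\,\Pi\ge0.$$
Then $\int\varrho\,dx\le1$, $\partial_x\Phi=n\Phi\rho$ and $\partial_t\Phi=-n\Phi\rho u$. By Lemma \ref{lem-mom}, these derivatives and the fluxes in \eqref{euler} belong to every $L^q$ with $q<\infty$. We may therefore mollify \eqref{euler} in $x$, multiply by $\Phi$ and pass to the limit. This gives
\begin{equation}\label{weighted}
\partial_t\varrho+\partial_x(\varrho u)=0,\qquad d(\varrho u)+\partial_x(\varrho u^2+\Pi)\,dt=F\,dt+\varrho f^H\cdot dW.
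\end{equation}
Since $|\int\varrho u\,dx|\le R$ and $f^H$ is bounded, integration of the second equation yields
\begin{equation}\label{force}
\bE\int_0^\tau\!\!\int F\,dx\,dt\le2R.
\end{equation}

\emph{Step 2. Relative velocities and relative noise.} For a smooth, bounded, odd function $g$, let
$$I_g=\iint g(x-y)u(x)\varrho(x)\varrho(y)\,dx\,dy=\frac12\iint g(x-y)\big(u(x)-u(y)\big)\varrho(x)\varrho(y)\,dx\,dy.$$
By \eqref{weighted} and the evenness of $g'$, we have $dI_g=A_g\,dt+B_g\cdot dW$ with
\begin{gather*}
A_g=\iint\big(g'(x-y)e(x,y)+g(x-y)F(x)\varrho(y)\big)dx\,dy,\\
B_g=\iint g(x-y)f^H(x)\varrho(x)\varrho(y)\,dx\,dy,\\
e(x,y)=\tfrac12\big(u(x)-u(y)\big)^2\varrho(x)\varrho(y)+\Pi(x)\varrho(y)\ge0.
\end{gather*}
Let $\ell\in(0,1)$ and $\mathcal E_\ell=\iint_{|x-y|\le4\ell}e\,dx\,dy$. First take $g(z)=\arctan(z/\ell)$. Then $|I_g|\le2R$ and $g'\ge(17\ell)^{-1}1_{[-4\ell,4\ell]}$, so \eqref{force} gives
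\begin{equation}\label{energy}
\bE\int_0^\tau\mathcal E_\ell\,dt\le C\ell.
\end{equation}

From now on, $g(z)=g_1(z/\ell)$. Here $g_1$ is a fixed smooth odd function supported in $[-4,4]$, with $0\le g_1\le1$ on $(0,\infty)$ and $g_1=1$ on $[1,2]$. Then $I_g^2\le\mathcal E_\ell$, and $\bE\int_0^\tau|A_g|\,dt\le C$ by \eqref{force} and \eqref{energy}. As in Norris's lemma \cite{Nor}, the smallness of $I_g$ forces $B_g$ to be small. Indeed, for $\delta>0$ the convex function $\Psi(z)=\sqrt{\delta^2+z^2}$ has $|\Psi'|\le1$, and $\Psi''\ge1/(3\delta)$ on $[-\delta,\delta]$. It\^o's formula for $\Psi(I_g)$ and Chebyshev's inequality give, respectively,
$$\bE\int_0^\tau1_{\{|I_g|\le\delta\}}|B_g|^2\,dt\le C\delta,\qquad\bE\int_0^\tau1_{\{|I_g|>\delta\}}\,dt\le\frac{C\ell}{\delta^2}.$$
With $\delta=\ell^{(1+2H)/3}$, we obtain
\begin{equation}\label{upper}
\bE\int_0^\tau\min\big\{1,\ell^{-2H}|B_g|^2\big\}\,dt\le C\ell^{(1-4H)/3}.
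\end{equation}

\emph{Step 3. A lower bound for the noise.} Let $p_\ell=\iint_{\ell\le x-y<2\ell}\varrho(x)\varrho(y)\,dx\,dy$. We claim that
\begin{equation}\label{lower}
\ell^Hp_\ell^2\le C|B_g|.
\end{equation}
Put
$$Z(z)=\iint_{y<z<x}g(x-y)\varrho(x)\varrho(y)\,dx\,dy\ge0.$$
Since $g$ is odd, $Z'=-\varrho\,(g*\varrho)$. Also, $Z$ vanishes within distance $d$ of the endpoints, so we may regard it as a function on $\bT$. In terms of its Fourier coefficients,
$$|B_g|^2=4\pi^2\sum_{j\ge1}j^{1-2H}|\hat Z(j)|^2.$$
The Sobolev embedding $W^{\frac12-H,2}(\bT)\subset L^{1/H}(\bT)$ gives $\|Z-\int Z\|_{L^{1/H}}\le C|B_g|$. As $Z$ vanishes on a set of measure at least $2d$, it follows that $\|Z\|_{L^{1/H}}\le C|B_g|$.

For $i\in\mathbb Z$, let $p_{\ell,i}$ be the part of $p_\ell$ coming from $y\in[i\ell,(i+1)\ell)$, and let $O_i=[i\ell,(i+3)\ell)$. Then $p_{\ell,i}\le(\int_{O_i}\varrho)^2$, so $\sum_i\sqrt{p_{\ell,i}}\le3$. Hence $p_{\ell,i}\ge p_\ell^2/9$ for some $i$. For this $i$,
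$$\frac{\ell p_\ell^2}9\le\int_{O_i}Z\,dz\le(3\ell)^{1-H}\|Z\|_{L^{1/H}},$$
which proves \eqref{lower}.

\emph{Step 4. Conclusion.} Since $p_\ell\le1$, estimates \eqref{upper} and \eqref{lower} give $\bE\int_0^\tau p_\ell^4\,dt\le C\ell^{(1-4H)/3}$. Let $\ell_0\in(0,1)$. We apply H\"older's inequality and sum over $\ell=2^{-i}\ell_0$, $i\ge1$. The sum converges because $H<1/4$, and
$$\bE\int_0^\tau\!\!\iint_{|x-y|<\ell_0}\varrho(x)\varrho(y)\,dx\,dy\,dt\le C\ell_0^{(1-4H)/12}$$
uniformly in $n$. Let $x_+$ be the right endpoint of the support of $\rho(t,\cdot)\,dx$. Then $Y(t,x_+-\ell_0)>0$, and therefore
$$\int_{x_+-\ell_0}^{x_+}\varrho\,dx=1-e^{-nY(t,x_+-\ell_0)}\longrightarrow1\qquad\text{as }n\to\infty.$$
By Fatou's lemma, $\bE\tau\le C\ell_0^{(1-4H)/12}$. Letting $\ell_0\to0$ gives $\bE\tau=0$.
\end{proof}

\begin{rmk}
For the family $f^H$ and data with a vacuum interval, Theorem \ref{thm-main} decides boundedness for every $H\ne1/4$. We do not know the answer at $H=1/4$, nor whether the exponent $1/2$ in the velocity is optimal. The proof of (i) uses the periodic setting through the function $h$, and the $\gamma$-law through the explicit form of the entropies. It does not cover the whole line or the general pressure laws of \cite{CHW}.
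\end{rmk}

\begin{thebibliography}{99}

\bibitem{BV} {\sc F.~Berthelin and J.~Vovelle}, {\em Stochastic isentropic Euler equations}, Ann. Sci. \'Ec. Norm. Sup\'er. (4), 52 (2019), pp.~181--254; arXiv:1310.8093.

\bibitem{CHW} {\sc G.-Q.~G. Chen, F.~Huang, and D.~Wang}, {\em Global martingale entropy solutions to the stochastic isentropic Euler equations}, arXiv:2512.22719, (2025).

\bibitem{CCS} {\sc K.~N. Chueh, C.~C. Conley, and J.~A. Smoller}, {\em Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J., 26 (1977), pp.~373--392.

\bibitem{DKT} {\sc R.~Dai, J.~Kuan, K.~Tawri, S.~\v{C}ani\'c, and K.~Trivisa}, {\em Stochastic compressible Euler equations with frictional damping: existence of $L^\infty$ martingale solutions and asymptotic porous medium-like behavior}, arXiv:2603.17348, (2026).

\bibitem{DG} {\sc K.~Dareiotis and M.~Gerencs\'er}, {\em Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs}, J. Differential Equations, 262 (2017), pp.~615--632.

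\bibitem{DGess} {\sc K.~Dareiotis and B.~Gess}, {\em Supremum estimates for degenerate, quasilinear stochastic partial differential equations}, arXiv:1712.06655, (2017).

\bibitem{DMS} {\sc L.~Denis, A.~Matoussi, and L.~Stoica}, {\em $L^p$ estimates for the uniform norm of solutions of quasilinear SPDE's}, Probab. Theory Relat. Fields, 133 (2005), pp.~437--463.

\bibitem{DCL} {\sc X.~Ding, G.-Q. Chen, and P.~Luo}, {\em Convergence of the Lax--Friedrichs scheme for isentropic gas dynamics I, II}, Acta Math. Sci., 5 (1985), pp.~415--432, 433--472.

\bibitem{DiP} {\sc R.~J. DiPerna}, {\em Convergence of the viscosity method for isentropic gas dynamics}, Comm. Math. Phys., 91 (1983), pp.~1--30.

\bibitem{Gol} {\sc W.~Golding}, {\em Unconditional regularity and trace results for the isentropic Euler equations with $\gamma=3$}, arXiv:2207.05821, (2022).

\bibitem{GP} {\sc F.~Golse and B.~Perthame}, {\em Optimal regularizing effect for scalar conservation laws}, Rev. Mat. Iberoam., 29 (2013), pp.~1477--1504.

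\bibitem{HWW} {\sc E.~P. Hsu, Y.~Wang, and Z.~Wang}, {\em Stochastic De Giorgi iteration and regularity of stochastic partial differential equations}, Ann. Probab., 45 (2017), pp.~2855--2866.

\bibitem{Ise} {\sc P.~Isett}, {\em H\"older Continuous Euler Flows in Three Dimensions with Compact Support in Time}, Ann. of Math. Stud. 196, Princeton University Press, 2017.

\bibitem{KTT} {\sc J.~Kuan, K.~Tawri, and K.~Trivisa}, {\em Statistically stationary solutions to the stochastic isentropic compressible Euler equations with linear damping}, arXiv:2510.27079, (2025).

\bibitem{LPS} {\sc P.-L. Lions, B.~Perthame, and P.~E. Souganidis}, {\em Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates}, Comm. Pure Appl. Math., 49 (1996), pp.~599--638.

\bibitem{LPT} {\sc P.-L. Lions, B.~Perthame, and E.~Tadmor}, {\em Kinetic formulation of the isentropic gas dynamics and $p$-systems}, Comm. Math. Phys., 163 (1994), pp.~415--431.

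\bibitem{Nor} {\sc J.~Norris}, {\em Simplified Malliavin calculus}, in S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204, Springer, 1986, pp.~101--130.

\bibitem{Qiu} {\sc J.~Qiu}, {\em $L^2$-theory of linear degenerate SPDEs and $L^p$ $(p>0)$ estimates for the uniform norm of weak solutions}, Stochastic Process. Appl., 130 (2020), pp.~1206--1225.

\bibitem{Sil} {\sc L.~Silvestre}, {\em Oscillation properties of scalar conservation laws}, Comm. Pure Appl. Math., 72 (2019), pp.~1321--1348.

\bibitem{YW} {\sc T.~Yamada and S.~Watanabe}, {\em On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ., 11 (1971), pp.~155--167.

\end{thebibliography}

\end{document}
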